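\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[A short proof of uniqueness for polyharmonic operators]
{A short proof of uniqueness for lower order perturbations of a
polyharmonic operator in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30; 35J40}
\keywords{Inverse boundary value problem; polyharmonic operator;
Cauchy data; quadratic phase; Plancherel's theorem}

\begin{abstract}
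Bansal, Krishnan and Pattar proved that the Cauchy data of
$\partial^m\db^m+\sum_{j,k<m}A_{j,k}\partial^j\db^k$ on a planar domain
determine the coefficients $A_{j,k}$, given some of their boundary values.
We give a short proof of this theorem under weaker hypotheses. Compactness of
the Cauchy operator, the Hausdorff--Young inequality and Plancherel's theorem
replace both the decay rates for oscillatory Cauchy integrals and the method of
stationary phase.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary and outer unit
normal $\nu$. Write $z=x_1+ix_2$,
$\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$ and
$\db=\frac12(\partial_{x_1}+i\partial_{x_2})$. We consider operators
\begin{equation}\label{op}
 \cL=\partial^m\db^m+\sum_{j,k=0}^{m-1}A_{j,k}\,\partial^j\db^k,\qquad m\ge1,
\end{equation}
with complex coefficients. The inverse problem is to find the $A_{j,k}$ from
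the Cauchy data
\[
 \mathcal C(\cL)=\bigl\{(u,\partial_\nu u,\dots,\partial_\nu^{2m-1}u)
 |_{\partial\Omega}:\ u\in H^{2m}(\Omega),\ \cL u=0\bigr\}.
\]

In the plane, Ikehata \cite{Ik} treated $\Delta^2+V$ with $V$ small. Uniqueness
for \eqref{op} with $m\ge2$ is due to Bansal, Krishnan and Pattar
\cite[Theorem 1.1]{BKP}, and theirs is the only proof we know of. For
dimensions $n\ge3$, where the methods are different, see \cite{KLU,BKS}.

The proof in \cite{BKP} follows the method of quadratic phases, which Bukhgeim
\cite{Buk} introduced for the Schr\"odinger equation ($m=1$). Bl{\aa}sten,
Imanuvilov and Yamamoto \cite{BIY} gave a simplified proof for potentials in
$L^p$, $p>2$. The range was extended to $p>4/3$ in \cite{BTW}, and recently to
$p>1$ by C\^arstea and Wang \cite{CW} and, by a different method, by
Feizmohammadi \cite{Fe}. The proofs in \cite{BKP,BIY,BTW,CW} extract the
coefficient by a form of stationary phase, so they need decay rates that make
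the errors smaller than the main term. In \cite{BKP} these come from estimates
of Guillarmou and Tzou \cite{GT} for oscillatory Cauchy integrals of $W^{1,p}$
functions, together with the $L^p\to W^{1,p}$ bounds for the Cauchy operator
and an interpolation argument.

Our proof needs no rate of decay and no asymptotic formula. Equality of the
Cauchy data bounds the Fourier transform of $e^{i\tau x_1x_2}\beta$, where
$\beta$ is built from the difference of the coefficients, by the square of an
error term. As $\tau\to\infty$, this error tends to zero uniformly, by
compactness, and it stays bounded in $L^3$, by the Hausdorff--Young inequality.
So its square tends to zero in $L^2$. But the $L^2$ norm of the Fourier
transform is $2\pi\|\beta\|_{L^2}$ for every $\tau$, and therefore $\beta=0$.

Several ingredients are borrowed. The phase is Bukhgeim's. The divergence form
of $\cL$, the integral equation for the correction term, the polynomial
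amplitudes and the transposition of the Cauchy operator in the cross terms are
taken from \cite{BKP} and written here in matrix form. Varying our Fourier
variable amounts to moving the critical point of the phase. An $L^2$ norm in
that point is used in \cite{BIY}, the closest precedent for our last step, and
averages over the parameters of the phase appear in \cite{LTV,BTW,CW}.
Integrability in the frequency of the Cauchy transform of a modulated potential
is a familiar tool in $\db$-scattering \cite{BU,NRT}. Our contribution is the
observation that such a bound, combined with compactness, can replace all the
asymptotic analysis.

We prove the following statement.

\begin{theorem}\label{main}
Let $\cL$ and $\tL$ be of the form \eqref{op}, with coefficients
$A_{j,k},\tilde A_{j,k}\in W^{j,\infty}(\Omega)$ such that
\begin{equation}\label{bc}
 \partial_\nu^lA_{j,k}=\partial_\nu^l\tilde A_{j,k}\ \text{ on }\partial\Omega
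 \qquad(0\le l\le j-1,\quad 0\le j,k\le m-1).
\end{equation}
If $\mathcal C(\cL)=\mathcal C(\tL)$, then $A_{j,k}=\tilde A_{j,k}$ in $\Omega$
for all $j,k$.
\end{theorem}

Since $W^{j+k+1,p}(\Omega)\subset W^{j,\infty}(\Omega)$ for $p>2$, this
contains \cite[Theorem 1.1]{BKP}. That theorem assumes $m\ge2$, coefficients in
$W^{j+k+1,p}(\Omega)$ and \eqref{bc}, and also that $\Omega$ is simply
connected and that $A_{0,k}=\tilde A_{0,k}$ on $\partial\Omega$. For $m=1$
condition \eqref{bc} is empty, and we obtain a short proof of the known
uniqueness for bounded Schr\"odinger potentials.

As in \cite{BKP}, one may use instead the data
\[
 \mathcal N(\cL)=\bigl\{\bigl((-\Delta)^lu|_{\partial\Omega},\,
 \partial_\nu(-\Delta)^lu|_{\partial\Omega}\bigr)_{l=0}^{m-1}:\
 u\in H^{2m}(\Omega),\ \cL u=0\bigr\}.
\]

\begin{cor}\label{navier}
Theorem \ref{main} remains true with $\mathcal N$ in place of $\mathcal C$.
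\end{cor}

The proof uses complex geometric optics (CGO) solutions on an open disc
$D\supset\overline\Omega$. We extend each $A_{j,k}$ and $\tilde A_{j,k}$, in
any way, to a function in $W^{j,\infty}(D)$; this is possible by
\cite[Chapter VI, Theorem 5]{St}. For $\tau\in\R$ and $\xi\in\R^2$ put
\[
 \Phi(z)=\frac{\tau}{4}z^2-\frac i2(\xi_1-i\xi_2)z,\qquad
 E=e^{\Phi-\bar\Phi}=e^{i(\tau x_1x_2-\xi\cdot x)}.
\]
Replacing $(\tau,\xi)$ by $(-\tau,-\xi)$ turns $\Phi$ into $-\Phi$ and $E$ into
$\bar E$. Let $T$ be the Cauchy operator,
\[
 Tf(z)=\frac1\pi\int_D\frac{f(y)}{z-y}\,dy,\qquad z\in D,
\]
where $y=y_1+iy_2$ and $dy$ is area measure.

\begin{theorem}\label{cgo}
Let $A_{j,k}\in W^{j,\infty}(D)$, and let $a$ be a polynomial in $\bar z$ of
degree less than $m$. For all sufficiently large $|\tau|$ and all $\xi\in\R^2$,
the equation $\cL u=0$ has a solution
\[
 u=e^{\Phi}(a+T^mg)\in H^{2m}_{\loc}(D),
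\]
where $g=g_{\tau,\xi}\in L^2(D)$ depends continuously on $\xi$ and
\begin{equation}\label{small}
 \lim_{|\tau|\to\infty}\int_{\R^2}\|g_{\tau,\xi}\|_{L^2(D)}^4\,d\xi=0.
\end{equation}
\end{theorem}

Besides the extension theorem, we quote only the following textbook facts.
\begin{enumerate}
\item[(F1)] For $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$ on $\R^2$, one has
$\|\hat f\|_{L^2}=2\pi\|f\|_{L^2}$ (Plancherel) and
$\|\hat f\|_{L^3}\le C\|f\|_{L^{3/2}}$ (Hausdorff--Young)
\cite[Chapter 8]{Fo}.
\item[(F2)] If $P$ is elliptic of order $n$ with constant coefficients and
$Pu\in H^s_{\loc}$, $s\in\R$, then $u\in H^{s+n}_{\loc}$ \cite[Chapter 9]{Fo}.
\item[(F3)] The closure $H^n_0(\Omega)$ of $C_c^\infty(\Omega)$ in
$H^n(\Omega)$ consists of the $f\in H^n(\Omega)$ with
$\partial_\nu^lf|_{\partial\Omega}=0$ for $0\le l<n$
\cite[Chapter 1, Theorem 11.5]{LM}.
\end{enumerate}

\section{CGO solutions}

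This section contains the proof of Theorem \ref{cgo}. We write $(\cdot,\cdot)$
and $\|\cdot\|$ for the inner product and norm of $L^2(D)$ or $L^2(D;\CC^m)$,
and $\|\cdot\|$ also for operator norms between these spaces. A star denotes
the adjoint, and constants $C$ do not depend on $\tau$ or $\xi$. Set
\[
 Ju=(u,\db u,\dots,\db^{m-1}u),\qquad Kg=(T^mg,T^{m-1}g,\dots,Tg).
\]

\begin{lemma}\label{cauchy}
The operators $T:L^2(D)\to L^2(D)$ and $K:L^2(D)\to L^2(D;\CC^m)$ are compact.
For $g\in L^2(D)$ and $\varphi\in C_c^\infty(D)$,
\[
 \db^mT^mg=g,\qquad JT^mg=Kg,\qquad J\varphi=K\db^m\varphi .
\]
\end{lemma}

\begin{proof}
The part of the kernel of $T$ with $|z-y|\ge\delta$ defines a Hilbert--Schmidt
operator. The rest defines an operator of norm at most $2\delta$, by Young's
inequality. So $T$ is compact, and hence so is $K$. As $1/(\pi z)$ is a
fundamental solution of $\db$, we have $\db Tg=g$ and $T\db\varphi=\varphi$.
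The identities follow by iteration.
\end{proof}

We first put $\cL$ in weak form. By the Leibniz rule and duality,
multiplication by $A_{l,k}$ preserves $H^t_{\loc}(D)$ for integers $|t|\le l$.
Thus $\cL u$ is a well-defined distribution for $u\in H^m_{\loc}(D)$, and for
$\varphi\in C_c^\infty(D)$,
\begin{equation}\label{parts}
 \int A_{l,k}\,\partial^l\db^ku\;\bar\varphi
 =(-1)^l\int\db^ku\;\partial^l(A_{l,k}\bar\varphi)
 =(-1)^l\sum_{j=0}^l\binom lj\int(\partial^{l-j}A_{l,k})\,\db^ku\;
 \overline{\db^j\varphi}.
\end{equation}
Define a bounded $m\times m$ matrix function $Q$ by
\begin{equation}\label{Q}
 Q_{j,k}=\sum_{l=j}^{m-1}(-1)^{m+l}\binom lj\partial^{l-j}A_{l,k},
 \qquad 0\le j,k\le m-1.
\end{equation}
Summing \eqref{parts} over $l$ and $k$ gives
\begin{equation}\label{weak}
 (-1)^m\int_D\cL u\;\bar\varphi=[u,\varphi]_Q,\qquad\text{where}\quad
 [u,\varphi]_Q:=(\db^mu,\db^m\varphi)+(QJu,J\varphi).
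\end{equation}
For any bounded matrix function $Q$, we call $u\in H^m_{\loc}(D)$ a
\emph{$Q$-solution} if $[u,\varphi]_Q=0$ for all $\varphi\in C_c^\infty(D)$.

The next lemma is the only place where the oscillation of $E$ is estimated.

\begin{lemma}\label{key}
Let $Q\in L^\infty(D;\CC^{m\times m})$ and $F\in L^\infty(D;\CC^m)$. As
$|\tau|\to\infty$,
\[
 \sup_{\xi\in\R^2}\|K^*EQK\|\to0\qquad\text{and}\qquad
 \int_{\R^2}\|K^*(EF)\|^4\,d\xi\to0 .
\]
\end{lemma}

\begin{proof}
We start from a standard variant of the Riemann--Lebesgue lemma (compare
\cite[Section 2]{CW}):
\begin{equation}\label{RL}
 \sup_\xi\Bigl|\int_{\R^2}Ef\,dx\Bigr|\to0\qquad\text{for each }f\in L^1(\R^2).
\end{equation}
Since $|E|=1$, it suffices by linearity and density to take
$f=f_1(x_1)f_2(x_2)$ with $f_1,f_2\in C_c^\infty(\R)$. Integrating first in
$x_1$, we bound the modulus of the integral by
\[
 \int_\R|\hat f_1(\xi_1-\tau x_2)|\,|f_2(x_2)|\,dx_2
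 \le|\tau|^{-1}\|\hat f_1\|_{L^1}\|f_2\|_{L^\infty}.
\]

We deduce that
\begin{equation}\label{sup}
 \sup_\xi\|K^*EQK\|\to0,\qquad\sup_\xi\|K^*(EF)\|\to0 .
\end{equation}
Indeed, since $K$ is compact and $|E|=1$, it suffices to prove this with $K$
replaced by a finite rank operator $\sum_r(\cdot,e_r)G_r$. The two norms are
then bounded by fixed linear combinations of the numbers $|(EQG_r,G_s)|$ and
$|(EF,G_s)|$, to which \eqref{RL} applies.

In view of \eqref{sup}, it remains to show that
\begin{equation}\label{L3}
 \int_{\R^2}\|K^*(EF)\|^3\,d\xi\le C .
\end{equation}
We have $K^*(EF)=\sum_{k=0}^{m-1}(T^*)^{m-k}(EF_k)$, so
$\|K^*(EF)\|\le C\sum_k\|T^*(EF_k)\|$. For fixed $z\in D$,
\[
 T^*(EF_k)(z)=\frac1\pi\int_De^{-i\xi\cdot y}\,
 \frac{e^{i\tau y_1y_2}F_k(y)}{\bar y-\bar z}\,dy .
\]
As a function of $\xi$, this is the Fourier transform of a function whose
$L^{3/2}$ norm is bounded independently of $z$ and $\tau$, because
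$|y|^{-3/2}$ is locally integrable in the plane. H\"older's inequality on $D$
and the Hausdorff--Young inequality give
\[
 \int_{\R^2}\|T^*(EF_k)\|^3\,d\xi
 \le|D|^{1/2}\int_D\int_{\R^2}|T^*(EF_k)(z)|^3\,d\xi\,dx\le C,
\]
which proves \eqref{L3}.
\end{proof}

\begin{prop}\label{sol}
Let $Q\in L^\infty(D;\CC^{m\times m})$, and let $a$ be a polynomial in $\bar z$
of degree less than $m$. For all sufficiently large $|\tau|$ and all
$\xi\in\R^2$ there is a $Q$-solution $u=e^\Phi(a+T^mg)$, where $g\in L^2(D)$
depends continuously on $\xi$ and satisfies \eqref{small}.
\end{prop}

\begin{proof}
Let $g\in L^2(D)$ and $u=e^\Phi(a+T^mg)$. Multiplication by $e^{\pm\Phi}$
commutes with $\db$, so Lemma \ref{cauchy} gives
\begin{equation}\label{Ju}
 \db^mu=e^\Phi g,\qquad Ju=e^\Phi(Ja+Kg).
\end{equation}
In particular $u\in H^m_{\loc}(D)$, by (F2). Every test function has the form
$e^{-\Phi}\varphi$ with $\varphi\in C_c^\infty(D)$, and since
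$J\varphi=K\db^m\varphi$,
\[
 [u,e^{-\Phi}\varphi]_Q=\bigl(Eg+K^*EQ(Ja+Kg),\ \db^m\varphi\bigr).
\]
So $u$ is a $Q$-solution provided that
\begin{equation}\label{inteq}
 (E+K^*EQK)\,g=-K^*(EQJa).
\end{equation}
Multiplication by $E$ is unitary. By Lemma \ref{key}, once $|\tau|$ is large we
have $\|K^*EQK\|\le\frac12$ for all $\xi$. Then \eqref{inteq} has a unique
solution, and
\[
 \|g\|\le2\|K^*(EQJa)\|.
\]
The solution is continuous in $\xi$ because $\xi\mapsto E\in L^\infty(D)$ is.
Lemma \ref{key} with $F=QJa$ gives \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cgo}]
Apply Proposition \ref{sol} to the matrix \eqref{Q}. By \eqref{weak},
$\cL u=0$ in $D$, and only the regularity of $u$ is left to check. Suppose that
$u\in H^s_{\loc}(D)$ for an integer $m\le s<2m$. For $0\le j,k\le m-1$, the
number $t=\min(0,s-j-k)$ satisfies $-j\le t\le0$ and $t\ge s+1-2m$. Hence
$A_{j,k}\partial^j\db^ku\in H^t_{\loc}\subset H^{s+1-2m}_{\loc}$. So
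$\partial^m\db^mu\in H^{s+1-2m}_{\loc}$, and $u\in H^{s+1}_{\loc}$ by (F2).
Starting from $s=m$, we reach $u\in H^{2m}_{\loc}(D)$.
\end{proof}

\section{Proof of uniqueness}

Assume the hypotheses of Theorem \ref{main}. Let $Q$ and $\tilde Q$ be the
matrices \eqref{Q} of $\cL$ and $\tL$. Put $B=\tilde Q-Q$ in $\Omega$ and $B=0$
elsewhere. The first step is the integral identity
\begin{equation}\label{identity}
 (BJu,Jv)=0,
\end{equation}
for every $u\in H^{2m}_{\loc}(D)$ with $\cL u=0$ and every
$\tilde Q^*$-solution $v$.

To prove it, choose $\tilde u\in H^{2m}(\Omega)$ with $\tL\tilde u=0$ and with
the same Cauchy data as $u|_\Omega$. By (F3), $w=u-\tilde u$ belongs to
$H_0^{2m}(\Omega)$; extend it by zero to $D$. In $\Omega$ we have
$\tL w=(\tL-\cL)u$. So for $\varphi\in C_c^\infty(D)$,
\[
 [w,\varphi]_{\tilde Q}=(-1)^m\int_\Omega(\tL-\cL)u\;\bar\varphi
 =(BJu,J\varphi).
\]
The first equality is \eqref{weak}. The second is the computation
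\eqref{parts}, carried out over $\Omega$ for the coefficients
$\tilde A_{l,k}-A_{l,k}$. It produces no boundary terms, because
$(\tilde A_{l,k}-A_{l,k})\bar\varphi\in H_0^l(\Omega)$ by \eqref{bc} and (F3).
The two outer expressions are continuous in $\varphi$ for the norm of
$H^m(\Omega)$, so we may replace $\varphi$ by $v$. Finally,
$[w,v]_{\tilde Q}=\overline{[v,w]_{\tilde Q^*}}=0$, since $w$ is an $H^m$ limit
of functions in $C_c^\infty(\Omega)$. This proves \eqref{identity}.

Now let $a$ and $b$ be polynomials in $\bar z$ of degree less than $m$. For
large $\tau$ and any $\xi\in\R^2$, take
\[
 u=e^{\Phi}(a+T^mg),\qquad v=e^{-\Phi}(b+T^m\tilde g).
\]
Here $u$ comes from Theorem \ref{cgo}, and $v$ from Proposition \ref{sol} with
the matrix $\tilde Q^*$ and the parameters $(-\tau,-\xi)$. By \eqref{Ju}, the
identity \eqref{identity} reads $\bigl(EB(Ja+Kg),\,Jb+K\tilde g\bigr)=0$, that
is,
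\begin{equation}\label{expand}
 -(EBJa,Jb)=\bigl(K^*(EBJa),\tilde g\bigr)+\bigl(g,K^*(\bar EB^*Jb)\bigr)
 +(EBKg,K\tilde g).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\beta=(Jb)^*B\,Ja$ is bounded, vanishes outside $\Omega$, and
does not depend on $\tau$ or $\xi$. The number $(EBJa,Jb)$ is the Fourier
transform of $e^{i\tau x_1x_2}\beta$ at $\xi$. By Plancherel's theorem,
\eqref{expand} and the Cauchy--Schwarz inequality,
\begin{align*}
 4\pi^2\|\beta\|^2&=\int_{\R^2}|(EBJa,Jb)|^2\,d\xi\\
 &\le C\int_{\R^2}\Bigl(\|g\|^4+\|\tilde g\|^4+\|K^*(EBJa)\|^4
 +\|K^*(\bar EB^*Jb)\|^4\Bigr)\,d\xi .
\end{align*}
The right side tends to zero as $\tau\to\infty$, by \eqref{small} and Lemma
\ref{key}, each used at $(\tau,\xi)$ and at $(-\tau,-\xi)$. Hence $\beta=0$.

Letting $a$ and $b$ run through $1,\bar z,\dots,\bar z^{m-1}$, we get
$W^*BW=0$ almost everywhere, where $W$ is the matrix with columns
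$J1,J\bar z,\dots,J\bar z^{m-1}$. This matrix is triangular with diagonal
entries $0!,1!,\dots,(m-1)!$, so it is invertible. Thus $B=0$, that is,
$Q=\tilde Q$ in $\Omega$. By \eqref{Q}, $Q_{j,k}$ equals $\pm A_{j,k}$ plus
terms involving only the $A_{l,k}$ with $l>j$. Descending induction on $j$
gives $A_{j,k}=\tilde A_{j,k}$ in $\Omega$ for all $j,k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{navier}]
The data were used only to find a solution $\tilde u\in H^{2m}(\Omega)$ of
$\tL\tilde u=0$ with $w=u-\tilde u\in H_0^{2m}(\Omega)$. If
$\mathcal N(\cL)=\mathcal N(\tL)$, we can choose $\tilde u$ so that
$\Delta^lw\in H_0^2(\Omega)$ for $0\le l<m$. Extension by zero commutes with
$\Delta$ on $H_0^2(\Omega)$, so the zero extension $w_0$ of $w$ satisfies
$\Delta^mw_0\in L^2(\R^2)$. By (F2), $w_0\in H^{2m}_{\loc}(\R^2)$. Since $w_0$
vanishes outside $\Omega$, its traces of order less than $2m$ on
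$\partial\Omega$ vanish, and $w\in H_0^{2m}(\Omega)$ by (F3).
\end{proof}

\end{document}
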